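\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\cmA}{\mathsf{A}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Nests and graded dimension formulas]
{Nests and cancellation-free graded dimension formulas for cyclotomic quiver Hecke algebras}
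\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a counting formula for the graded dimension of $e(\nu)R^\Lambda(\beta)e(\nu')$, valid for every dominant weight and every Cartan matrix of finite, affine or symmetric type. The objects counted are the leaves of a finite decorated tree built by four explicit rules, and each leaf contributes one power of $q$. For the ungraded dimension we obtain a counting formula in every symmetrizable type. A leaf can be written down and recognized in polynomial time, so these dimensions are $\sP$ functions. We also show that they are $\sP$-hard.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov--Lauda \cite{KL} and Rouquier \cite{R} attached graded algebras to each symmetrizable Cartan matrix, and their cyclotomic quotients $R^\Lambda(\beta)$ categorify the integrable highest weight modules \cite{KK}. In several types the graded dimension of $e(\nu)R^\Lambda(\beta)e(\nu')$ is a sum over pairs of tableaux. This is due to Brundan and Kleshchev \cite{BK} in type $A^{(1)}_\ell$ and to Ariki, Park and Speyer \cite{APS} in type $C^{(1)}_\ell$. Oh and Park \cite{OP} treated $\Lambda=\Lambda_0$ in types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$, using tableaux on Young walls whose weights have coefficients of both signs. Mathas and Tubbenhauer then constructed homogeneous bases for these two types at all levels \cite{MT1}, and for finite types \cite{MT2}.

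The most general formula is that of Hu and Shi \cite{HS}. It holds for all symmetrizable types and all $\Lambda$, but its terms are products of quantum integers which may be negative, and its positivity cannot be seen from the formula. To our knowledge, no counting formula was known for general $\Lambda,\nu,\nu'$ in the other affine types, such as $D^{(1)}_\ell$ and $E^{(1)}_8$, or in indefinite types. Since any dimension is trivially the cardinality of some set, we use the standard precise meaning of a counting formula \cite{Pak}: the objects counted must have polynomial size and be recognizable in polynomial time. The function then belongs to the class $\sP$.

The purpose of this paper is to give such a formula. Suppose that the numbers $\sd_i=(\alpha_i|\alpha_i)/2$ satisfy
\begin{equation}\tag{$*$}\label{Eq: star}
\{\sd_i\mid i\in I\}\subset\{1,2,4\}\qquad\text{or}\qquad\{\sd_i\mid i\in I\}\subset\{1,3\}.
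\end{equation}
This covers every finite type, every affine type and every symmetric Cartan matrix. For each dominant $\Lambda$ we construct a finite set $\cT^\Lambda(\nu,\nu')$ with a degree function such that
\[
\dim_q e(\nu)R^\Lambda(\beta)e(\nu')=q^{\df(\Lambda,\beta)}\sum_{c\in\cT^\Lambda(\nu,\nu')}q^{\deg c},
\]
and we prove that the dimension of each homogeneous component is a $\sP$ function (Theorem \ref{Thm: graded}). At $q=1$ we remove the hypothesis \eqref{Eq: star} (Theorem \ref{Thm: ungraded}). The dimension is also $\sP$-hard (Proposition \ref{Prop: hard}), so no general formula can be evaluated in polynomial time unless every $\sP$ function can.

The proof first identifies the graded dimension with a wall-crossing invariant of a seed. Up to a framing, this is the seed of a double Bott--Samelson cell \cite{BFZ,SW}. We use the wall-crossing formalism and attractor flow of Kontsevich and Soibelman \cite{KS} (see also \cite{AB}), and we reduce to two walls as Gross, Hacking, Keel and Kontsevich do in \cite[Appendix C]{GHKK}. At $q=1$, Burcroff, Lee and Mou \cite{BLM} solved the two-wall problem by counting. For general $q$, positivity was proved by Davison and Mandel \cite{DM} in the skew-symmetric case, and by Tang \cite{T} for rank two seeds with a divisibility condition. Both proofs use the cohomology of quiver moduli.

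Our new ingredient is the notion of a \emph{nest}, which records a wall as an iterated quotient of periodic systems of walls. Two interacting nests can be simplified by passing to an infinite cyclic covering, and the result is again a nest (Theorem \ref{Thm: nests}). The covering step is an algebraic form of torus localization for quiver moduli \cite{W}; coverings of wall-crossing structures are also studied in \cite{ACFM,CMQ}. Two questions remain open. We do not obtain the graded formula without \eqref{Eq: star} (see Remark \ref{Rmk: limit}), and we do not construct a basis indexed by $\cT^\Lambda(\nu,\nu')$.

\section{Quantum tori}

\subsection{Factorizations}\label{Sec: fact}
Let $J$ be a countable set of \emph{species}, and let $\omega$ be a skew-symmetric form on the $\Q$-vector space $V$ with basis $J$. For $j\in J$ let $L_j$ be a finite set of \emph{leaves}, each with a \emph{mass} $m(c)\in\Z_{>0}$. A \emph{charge} is a finite sum $a=\sum a_cc$ of leaves with $a_c\in\Z_{\ge0}$. It has \emph{length} $|a|=\sum a_c$ and mass $m(a)=\sum a_cm(c)$. We send $c\in L_j$ to $m(c)j\in V$, and evaluate $\omega$ and linear functions on charges through this map. We assume that $\omega$ is integral on charges.

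A \emph{ray} is a vector $\rho\in V$ with nonnegative coordinates of sum $1$. A charge $a\ne0$ \emph{lies on} $\rho$ if its image is $m(a)\rho$. A ray is \emph{connected} if its support is connected in the graph with edges $\{j,k\}$ for $\omega(j,k)\neq0$. We set $\rho^*=\omega(\,\cdot\,,\rho)$.

The \emph{quantum torus} consists of all formal $\Q(q)$-linear combinations of symbols $X^a$, with $X^aX^b=q^{\omega(a,b)}X^{a+b}$. Let $g$ have constant term $1$ and let $\theta\colon V\to\Q$ be linear. By induction on length there is a unique factorization
\[
g=g_+\,g[\theta]\,g_-
\]
in which the logarithms of the factors are supported on $\theta>0$, $\theta=0$ and $\theta<0$ respectively. If $\log g$ is supported on a set closed under addition, so are these logarithms. Writing $f_\rho$ for the part of $f$ lying on $\rho$, we set
\[
\In_\rho(g)=(\log g[\rho^*])_\rho,\qquad \Out_\rho(g)=(\log g[-\rho^*])_\rho .
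\]
All these operations commute with setting the variables of some leaves to zero. The Baker--Campbell--Hausdorff formula gives the following triangularity.
\begin{itemize}
\item[(T)] If $a$ lies on $\rho$, the coefficient of $X^a$ in $\In_\rho(g)$, or in $\Out_\rho(g)$, is its coefficient in $\log g$ plus a linear combination of products of coefficients of $\log g$ at two or more nonzero charges with sum $a$.
\end{itemize}
Hence there is a unique $g$ with prescribed series $\In_\rho(g)$, and the same holds modulo terms of length greater than a given bound.

\begin{Lem}\label{Lem: basic}\
\begin{enumerate}
\item Let $\pi\colon X^u\mapsto X^{\pi(u)}$ be a homomorphism of quantum tori, where $\pi$ is additive, has finite fibers, and lies over a linear map preserving the forms and sending rays to rays. Then $\In_\rho(\pi g)=\sum_{\sigma\mapsto\rho}\pi\In_\sigma(g)$, and likewise for $\Out$.
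\item On the group of all $g$ with $g=g[\rho^*]$, the map $g\mapsto(\log g)_\rho$ is a homomorphism.
\item Let $\theta(\rho)=0$, $\theta_t=\theta+t\rho^*$ and $\Delta_t=\Out_\rho(g[\theta_t])-\In_\rho(g[\theta_t])$. Then
\[
\In_\rho(g[\theta])=\In_\rho(g)+\sum_{t\in\Q_{>0}}\Delta_t,\qquad
\Out_\rho(g)=\In_\rho(g)+\sum_{t\in\Q}\Delta_t .
\]
\item Let $J=J_1\sqcup J_2$ with $\omega(J_1,J_2)\ge0$, and let $g_i$ involve only the species in $J_i$. Then $\In_\rho(g_1g_2)=\In_\rho(g_1)+\In_\rho(g_2)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $\sigma\mapsto\rho$, then $\sigma^*$ is the pullback of $\rho^*$. Apply uniqueness of the factorization.

(2) If $\rho^*(a)=0$ and $a+b$ lies on $\rho$, then $\omega(a,b)=\omega(a,a+b)=0$. So commutators have no terms on $\rho$.

(3) The coefficient of $X^a$ in $(\log g[\theta_t])_\rho$ depends only on the signs of $\theta_t$ on the finitely many charges $b\le a$. It is therefore a step function of $t$. The right and left limits at $t$ are $\In_\rho(g[\theta_t])$ and $\Out_\rho(g[\theta_t])$. The limits at $\pm\infty$ are $(\log g[\pm\rho^*][\theta])_\rho$, which equal $\In_\rho(g)$ and $\Out_\rho(g)$ by (2).

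(4) Write $\rho=\rho_1+\rho_2$ and $a=a_1+a_2$ according to $J_1\sqcup J_2$. We may assume that $\rho_1,\rho_2\neq0$ and that $\rho$ has support $J$, and we must show $\In_\rho(g_1g_2)=0$. If $\omega(\rho_1,\rho_2)=0$, the two sets of variables commute and this is clear. Otherwise $\rho^*(\rho_1)>0$. Factor $g_1$ and $g_2$ with respect to $\rho^*$. Then $(g_1g_2)[\rho^*]=h[\rho^*]$ for $h=g_1[\rho^*]\,g_{1,-}\,g_{2,+}\,g_2[\rho^*]$. But $h$ is supported on $\{a\mid\rho^*(a_1)\le0\}$, which contains no charge on $\rho$.
\end{proof}

\subsection{Mutations}
For $d\in\Z_{>0}$, the quantum dilogarithm is
\[
\Psi_d(x)=\exp\psi_d(x),\qquad \psi_d(x)=\sum_{k\ge1}\frac{(-1)^{k-1}x^k}{k(q^{dk}-q^{-dk})}.
\]
It satisfies $\Psi_d(q^dx)=(1+x)\Psi_d(q^{-d}x)$ and $\Psi_d(x)=\Psi_{2d}(q^dx)\Psi_{2d}(q^{-d}x)$. If $\omega(c,a)=\pm pd$ with $p\in\Z_{\ge0}$, the first identity gives, with symmetric quantum binomial coefficients,
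\begin{equation}\label{Eq: Ad}
\Ad\bigl(\Psi_d(X^c)^{\pm1}\bigr)X^a=\sum_{r=0}^p\begin{bmatrix}p\\ r\end{bmatrix}_{q^d}X^{a+rc}.
\end{equation}

A \emph{seed} is a finite basis $(c_j)$ of a lattice with a skew-symmetric form $\omega$, together with \emph{types} $d_j\in\Z_{>0}$ such that $\omega(c_j,c_k)\in d_j\Z$. We regard each $c_j$ as a species with one leaf of mass $1$. The \emph{series} $g$ of the seed is defined by $\In_{c_j}(g)=\psi_{d_j}(X^{c_j})$ and $\In_\rho(g)=0$ for all other rays. The \emph{mutation} at $c_k$ keeps the types, replaces $c_k$ by $-c_k$, and replaces every other $c_j$ by $c_j+\max(\omega(c_k,c_j)/d_k,0)\,c_k$. The next lemma is a quantum form of \cite[Thm.\ 1.24]{GHKK}.

\begin{Lem}\label{Lem: mutation}
Let $g'$ be the series of the seed mutated at $c_k$. If $\theta(c_k)<0$, then $g[\theta]=g'[\theta]$ and $g_-=g'_-\Psi_{d_k}(X^{c_k})$.
\end{Lem}

\begin{proof}
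Put $\Psi=\Psi_{d_k}(X^{c_k})$ and $\Psi'=\Psi_{d_k}(X^{-c_k})$, and write $g=h\Psi=\Psi\tilde h$. It suffices to show that $h$ is supported in the positive cone of the new basis and that $g'=\Psi'h$.

Let $b(a)=\omega(c_k,a)/d_k$, and let $b_\pm$ be the linear functions with $b_\pm(c_j)=\max(\pm b(c_j),0)$. Neither $\log h$ nor $\log\tilde h$ has terms on the ray $c_k$. For any other ray, Lemma \ref{Lem: basic}(2) and the definition of $\In_\rho$ give
\begin{equation}\label{Eq: halves}
\In_\rho(g)=\In_\rho(h)\ \text{ if } b(\rho)\le0,\qquad
\In_\rho(g)=\In_\rho(\tilde h)\ \text{ if } b(\rho)\ge0 .
\end{equation}
We claim that $\log h$ is supported on $a_k\le b_+(a)$, and $\log\tilde h$ on $a_k\le b_-(a)$. We treat one class $a+\Z c_k$ at a time, by induction on $\sum_{j\ne k}a_j$. If $b(a)\ge0$, the claim for $\tilde h$ follows from \eqref{Eq: halves}, (T) and the induction hypothesis. The claim for $h=\Ad(\Psi)\tilde h$ then follows from \eqref{Eq: Ad}, as $b=b_+-b_-$. If $b(a)\le0$, exchange the roles of $h$ and $\tilde h$.

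Thus $h$ is supported in the new cone. Let $\tau$ be the isometry $a\mapsto a+b(a)c_k$. By \eqref{Eq: Ad}, we have $\Ad(\Psi)X^a=\Ad(\Psi')^{-1}X^{\tau a}$ if $b(a)\ge0$, and $\tau\Ad(\Psi)^{-1}X^a=\Ad(\Psi')X^a$ if $b(a)\le0$. Hence $\Psi'h=\tau(\tilde h)\Psi'$. As in \eqref{Eq: halves}, for $\rho\neq-c_k$ we obtain
\[
\In_\rho(\Psi'h)=\In_\rho(h)\ \text{ if } b(\rho)\le0,\qquad
\In_\rho(\Psi'h)=\tau\In_{\tau^{-1}\rho}(\tilde h)\ \text{ if } b(\rho)\ge0,
\]
where rays are taken up to positive scalars. By \eqref{Eq: halves}, these are the series that define $g'$.
\end{proof}

Now consider a seed $(a,b)$ with types $d$ and $\ell d$, where $\ell\in\{1,2,3,4\}$ and $\omega(a,b)=\pm\ell d$. For a charge $u=xa+yb$ put $Q(u)=x^2-\ell xy+\ell y^2$. We call $u$ a \emph{real root} if $Q(u)=1$, or if $Q(u)=\ell$ and $\ell\mid x$. These are the positive real roots of type $A_2$, $B_2$, $G_2$ or $A_2^{(2)}$. Put $\delta=2a+b$. The following identities are known; see \cite[\S3.2]{Nak}.

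\begin{Prop}\label{Prop: rank two}
If a real root $u$ lies on $\rho$, then $\Out_\rho(g)=\psi_{Q(u)d}(X^u)$. If $\ell=4$ and $\delta$ lies on $\rho$, then
\[
\Out_\rho(g)=\psi_{2d}(X^\delta)-\psi_{2d}(-q^{2d}X^\delta)-\psi_{2d}(-q^{-2d}X^\delta).
\]
In all other cases $\Out_\rho(g)=0$.
\end{Prop}

\begin{proof}
We may take $d=1$. Replacing $\omega$ by $-\omega$ reverses products and preserves $\In$ and $\Out$, so we may choose the sign of $\omega$. Let $\omega(a,b)>0$ and $\theta=-\rho^*$. Mutate alternately, starting at $a$. The vectors mutated are the real roots $u_1=a$, $u_2=\ell a+b,\dots$ in order of slope, and after $r$ steps the basis is $(-u_r,u_{r+1})$. If $\theta(u_r)<0\le\theta(u_{r+1})$, Lemma \ref{Lem: mutation} gives the assertion. This covers $\ell\le3$, and one side of $\delta$ when $\ell=4$. The other side is reached by starting at $b$ with the opposite sign.

Let $\ell=4$ and let $\delta$ lie on $\rho$. By Lemma \ref{Lem: basic}(4), $g=\Psi_2(qX^a)\Psi_2(q^{-1}X^a)\Psi_4(X^b)$. The case $\ell=d=2$ reads
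\[
\Psi_2(X^a)\Psi_4(X^b)=\Psi_4(X^b)\Psi_2(X^{a+b})\Psi_4(X^\delta)\Psi_2(X^a).
\]
Applying it twice, with $X^a$ rescaled by $q^{\mp1}$, gives
\[
g[\theta]=\Psi_4(q^2X^\delta)\cdot\bigl(\Psi_2(qX^a)\Psi_2(q^{-1}X^{a+b})\bigr)[\theta]\cdot\Psi_4(q^{-2}X^\delta).
\]
The Kronecker wall-crossing identity (\cite{DGS}, \cite[\S3.2]{Nak}) says that, for $\omega(u,v)=2e$, the factor of $\Psi_e(X^u)\Psi_e(X^v)$ on the ray of $u+v$ in the opposite slope order is $\Psi_e(-q^eX^{u+v})^{-1}\Psi_e(-q^{-e}X^{u+v})^{-1}$. Taking $e=2$ finishes the proof.
\end{proof}

\subsection{Coverings}\label{Sec: cover}
We call the data of Section \ref{Sec: fact} \emph{periodic} if $J=J_0\times\Z$ with $J_0$ finite, the shift $T(j,r)=(j,r+1)$ is lifted to the leaves and preserves $m$ and $\omega$, and $\omega(j,T^rk)=0$ for almost all $r$. Write $\bar a$ for the image of a charge $a$ when each leaf is replaced by its orbit. The \emph{quotient torus} is defined by the form $\bar\omega(\bar a,\bar b)=\sum_r\omega(a,T^rb)$. For $a\ne0$, set
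\[
\langle a\rangle=\sum_{r\in\Z}X^{T^ra},\qquad \ind(a)=\sum_{r>0}\omega(a,T^ra).
\]
Let $\mathfrak p$ be the space of combinations of the $\langle a\rangle$ with finitely many terms of each length.

\begin{Lem}\label{Lem: cover}
The space $\mathfrak p$ is a Lie algebra, and $\phi\langle a\rangle=q^{\ind(a)}X^{\bar a}$ is a Lie algebra homomorphism to the quotient torus.
\end{Lem}

\begin{proof}
Put $w_r=\omega(a,T^rb)$. Then $[\langle a\rangle,\langle b\rangle]=\sum_r(q^{w_r}-q^{-w_r})\langle a+T^rb\rangle$ and
\[
\ind(a+T^rb)=\ind(a)+\ind(b)+\sum_{k>r}w_k-\sum_{k<r}w_k .
\]
With $E_r=\sum_{k\ge r}w_k-\sum_{k<r}w_k$, the image of the bracket is $q^{\ind(a)+\ind(b)}X^{\bar a+\bar b}$ times
\[
\sum_r(q^{E_r}-q^{E_{r+1}})=q^{\bar\omega(\bar a,\bar b)}-q^{-\bar\omega(\bar a,\bar b)}.\qedhere
\]
\end{proof}

Hence $\Phi=\exp\circ\,\phi\circ\log$ is a homomorphism on the group $\exp\mathfrak p$. If $\theta$ is $T$-invariant, the factorization of $g\in\exp\mathfrak p$ takes place inside $\exp\mathfrak p$, and $\Phi(g[\theta])=\Phi(g)[\theta]$.

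\section{Quiver Hecke algebras}

Let $\cmA=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix with simple roots $\alpha_i$ and simple coroots $h_i$. Choose positive integers $\sd_i$ and a symmetric form on the weight lattice with $(\alpha_i|\lambda)=\sd_i\langle h_i,\lambda\rangle$. Put $q_i=q^{\sd_i}$ and $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$ for $k\in\Z$. For a sum $\beta=\sum\beta_i\alpha_i$ of $n$ simple roots, let $I^\beta$ be the set of $\nu\in I^n$ with $\sum_k\alpha_{\nu_k}=\beta$.

For a dominant integral weight $\Lambda$, let $R^\Lambda(\beta)$ be the cyclotomic quiver Hecke algebra over a field, with the presentation and grading of \cite{KK,OP}. Its identity is a sum of orthogonal idempotents $e(\nu)$, $\nu\in I^\beta$. We write $\dim_qM=\sum_k(\dim M_k)q^k$ and $\df(\Lambda,\beta)=(\Lambda|\beta)-\frac12(\beta|\beta)$. We need only one fact about these algebras. Hu and Shi deduced it from the description of graded dimensions by the Shapovalov form in \cite{OP}.

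\begin{Thm}[{\cite[Thm.\ 1.1]{HS}}]\label{Thm: HS}
For $\nu,\nu'\in I^\beta$,
\[
\dim_qe(\nu)R^\Lambda(\beta)e(\nu')=q^{\df(\Lambda,\beta)}\sum_{w}\prod_{k=1}^n
\Bigl[\bigl\langle h_{\nu_k},\Lambda-\sum_{j<k,\ w(j)<w(k)}\alpha_{\nu_j}\bigr\rangle\Bigr]_{\nu_k},
\]
where $w$ runs over the permutations of $\{1,\dots,n\}$ with $\nu'_{w(k)}=\nu_k$ for all $k$.
\end{Thm}

\section{Nests}

\subsection{Nests and systems}
Fix $\mathcal D=\{1,2,4\}$ or $\mathcal D=\{1,3\}$. From now on each leaf $c$ also has a \emph{type} $d(c)\in\mathcal D$.

\begin{defn}
Systems and nests are defined by simultaneous recursion.
\begin{enumerate}
\item A \emph{system} consists of a totally ordered set $J$ of species, a nest $\cN_j$ for each $j\in J$, and a form $\omega$ as in Section \ref{Sec: fact}, where $L_j$ is the set of leaves of $\cN_j$. We require $\omega(c,c')\in d(c)\Z$ for all leaves $c,c'$.
\item A system is \emph{periodic} if its data are periodic and each $\cN_{(j,r)}$ is a copy of $\cN_{(j,0)}$. It is \emph{balanced} if moreover $\bar\omega=0$.
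\item A \emph{nest} is either a single leaf or a balanced periodic system. In the second case its leaves are those of the nests $\cN_{(j,0)}$, $j\in J_0$.
\end{enumerate}
\end{defn}

Thus a nest is a finite rooted tree with a periodic form at each inner vertex. The \emph{depth} of a leaf $c$ is the number of inner vertices $P$ on the path from the root to $c$. Its \emph{degree} is the sum over these vertices
\begin{equation}\label{Eq: deg}
\deg c=\sum_P\ \sum_{r>0}\omega_P(c,T^rc).
\end{equation}
The \emph{union} of finitely many nests is the periodic system with these nests and the zero form. When leaves are deleted, we also delete the vertices with no leaf left below them. Rays and pairs are ordered lexicographically. A seed with types in $\mathcal D$ and an ordered basis is a system whose nests are single leaves.

A nest is \emph{over} a system $S$ if each of its leaves $c$ carries a charge $\pi(c)$ of $S$, called its \emph{content}, such that
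\begin{equation}\label{Eq: div}
m(c)=m(\pi(c)),\qquad d(c)\ \text{ divides }\ \pi(c)_b\,d(b)\ \text{ for every leaf $b$ of $S$}.
\end{equation}

\subsection{The four rules}
Let $S$ be a system, $\rho$ a ray, $\theta$ a linear function with $\theta(\rho)=0$, and $N\ge1$. We define a nest $\cW_N(S,\rho,\theta)$ over $S$ whose contents lie on $\rho$. The definition uses the \emph{local system} $\Loc_N(S,\theta)$. Its species are the rays $\rho'$ of $S$ with $\theta(\rho')=0$ and $\cW_N(S,\rho',\theta)$ nonempty. It has these nests, and the form induced by $\omega$.

First discard the species outside the support of $\rho$, so that $J$ is finite and $\theta,\rho^*$ are restricted to it. Then apply the first rule below that fits. Finally delete the leaves whose content has length greater than $N$.

\smallskip\noindent
(R0) \emph{Stop.} If $|J|=1$, the result is the nest of this species, each leaf being its own content. Otherwise the result is empty if $N=1$, if $\rho$ is not connected, or if $\theta\in\Q_{\ge0}\rho^*$.

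\smallskip\noindent
(R1) \emph{Flow.} Suppose $|J|\ge3$. If $\theta\notin\Q\rho^*$, put $\theta_t=\theta+t\rho^*$ for $t\in\Q_{>0}$. Otherwise put $\theta_t=\eta+t\rho^*$ for $t\in\Q$. Here, numbering the species in order, $\eta$ is the first of the two functions $u\mapsto\rho_1u_i-\rho_iu_1$ ($i=2,3$) which is not a multiple of $\rho^*$. In both cases $\theta_t\neq0$. Let $S_t=\Loc_{N-1}(S,\theta_t)$. The result is the union of the nests
\[
\cW_{N-1}(S_t,\sigma,-\sigma^*)
\]
over all pairs $(t,\sigma)$, where $\sigma$ is a ray of $S_t$ which maps to $\rho$ and involves at least two species. Contents over $S$ are obtained by composition.

\smallskip
In the remaining cases $J=\{j_1,j_2\}$ with $w=\omega(j_1,j_2)>0$, and $\theta\in\Q_{<0}\rho^*$. If both nests are single leaves $c_1,c_2$, define an integer $p$ by $\omega(c_1,c_2)=p\max(d(c_1),d(c_2))$. Otherwise put $p=1$.

\smallskip\noindent
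(R2) \emph{Cover.} Suppose that $p\ge2$ or that one of the nests is not a single leaf. View $\cN_{j_1}$ and $\cN_{j_2}$ as periodic systems, a single leaf having one orbit and the zero form. Join them, in this order, into a periodic system $\tilde S$ by setting
\[
\omega\bigl((j,r),(k,s)\bigr)=\begin{cases}w/p&\text{if }0\le s-r<p,\\0&\text{otherwise,}\end{cases}
\]
for species $(j,r)$ of $\cN_{j_1}$ and $(k,s)$ of $\cN_{j_2}$. Pull $\theta$ back to $\tilde S$. The result is the periodic system $\Loc_N(\tilde S,\theta)$. Each orbit of rays is represented by the ray whose support has least $\Z$-coordinate $0$, and each content $a$ is replaced by $\bar a$.

\smallskip\noindent
(R3) \emph{Merge.} Otherwise the two leaves are as in Proposition \ref{Prop: rank two}. If a real root $u$ lies on $\rho$, the result is one leaf of content $u$ and type $Q(u)d$. If $\ell=4$ and $\delta$ lies on $\rho$, the result is the periodic system with three orbits of single leaves $c_{-1},c_0,c_1$ of content $\delta$ and type $2$, where $\omega(c_i,T^{\pm1}c_i)=\pm2i$ and all other pairings $\omega(c_i,T^rc_j)$ vanish. In the other cases the result is empty.

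\begin{Prop}\label{Prop: defined}
The rules terminate and define a finite nest over $S$ with types in $\mathcal D$.
\end{Prop}

\begin{proof}
Put $\kappa(S)=0$ if all nests of $S$ are single leaves and $|\omega(c,c')|\le\max(d(c),d(c'))$ throughout. Otherwise let $\kappa(S)$ be one more than the greatest depth of a leaf. Rule (R1) lowers $N$, while (R2) keeps $N$ and has $\kappa(\tilde S)<\kappa(S)$. We may therefore use induction on $(N,\kappa(S))$.

Condition \eqref{Eq: div} holds in (R3) and is preserved by composition and by $a\mapsto\bar a$. It implies the divisibility required of the form of a local system. In (R1), a nonempty term has $\sigma^*\ne0$. So $\theta_t$ vanishes on a charge $b$ with $|b|<N$ and $\rho^*(b)\ne0$, and only finitely many $t$ occur. Each $S_t$ is finite, so only finitely many $\sigma$ occur. In (R2) the rules commute with $T$, and only finitely many orbits of connected rays contain a charge of length at most $N$. The local system is balanced because all its species project to $\rho$.
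\end{proof}

\subsection{Codes}
A nest may have exponentially many leaves, but each of them has a short description. The \emph{code} of a leaf $c$ of $\cW_N(S,\rho,\theta)$ consists of its content and the following data.
\begin{itemize}
\item In (R1): the number $t$; the sorted list of the codes of the distinct leaves in the content of $c$ over $S_t$; and the code of $c$ in $\cW_{N-1}(S_t,\sigma,-\sigma^*)$, in which those leaves are named by their places in the list.
\item In (R2): the code of $c$ in the nest $\cW_N(\tilde S,\rho',\theta)$ containing it.
\item In (R3): its index $i$, if there are three leaves.
\end{itemize}
A code is thus a tree of calls to the rules, and it determines the leaf.

\begin{Prop}\label{Prop: codes}
Let $S$ be a seed whose pairings are bounded in absolute value by $B\ge4$. The codes of the leaves of $\cW_M(S,\rho,\theta)$ have length polynomial in $M$, $B$ and the bit size of $(S,\rho,\theta)$. In polynomial time one can decide whether a string is such a code and compute the degree of the leaf.
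\end{Prop}

\begin{proof}
\emph{The number of calls.} Consider a leaf $c$ produced over any system. Let its content have length $\mu\ge2$ and involve leaves of depth at most $h$. We claim that $c$ has depth at most $h+2(2\mu-3)$ and that its code has at most $2\mu-3$ calls to (R1) and (R3).

The code starts with calls to (R2) with $p=1$, each of which adds one to the depth of $c$ and lowers $h$ by one. At most one call with $p\ge2$ follows, and then a call to (R3) or (R1). For (R3) the claim is clear. For (R1), let the content over $S_t$ consist of $\mu'\ge2$ leaves, counted with multiplicity, whose contents have lengths $\mu_1,\dots,\mu_{\mu'}$. Then $\sum\mu_i=\mu$, and some $\mu_i\ge2$ because $\theta_t\ne0$. Hence
\[
(2\mu'-3)+\sum_{\mu_i\ge2}(2\mu_i-3)\le2\mu-4,
\]
and both claims follow by induction on $\mu$.

Starting from a seed, it follows that every leaf $c$ which arises has depth at most $4(m(c)-1)$. All masses in our codes are at most $M$. Each call to (R1) or (R3) is therefore preceded by at most $4M$ consecutive calls to (R2), and a code has $O(M^2)$ calls.

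\emph{The size of the numbers.} Any two species satisfy $|\omega(j,k)|\le B$, and $\sum_r|\omega(j,T^rk)|\le B$ in a periodic system. Indeed these bounds survive (R2), (R3) and the passage to rays, which are convex combinations. Pairings of leaves are thus integers bounded by $BM^2$. Let $R\ge BM^2$ bound the $|r|$ for which some pairing $\omega(j,T^rk)$ of orbit representatives is nonzero. A connected content has width at most $(M-1)R$, so one call multiplies $R$ by at most $M$. In (R1) the number $t$ is determined by an equation $\theta_t(b)=0$ with $m(b)\le M$. So one call adds $O(\log BM)$ bits to the values of $\theta$ on leaves, written over a common denominator. Hence all numbers have polynomial bit size.

\emph{Recognition.} Deleting leaves from the input of a rule deletes from the output exactly the leaves whose contents involve them. This follows by induction: the choice of the rule and of $\eta$ depends only on $N,\rho,\theta$, on the form and the order on the support of $\rho$, and on the nests there which are single leaves. Consequently, given a list of codes, we can construct the parts of the output nests spanned by those leaves by making only the calls named in the codes. In (R1) we group the codes by $(\rho,t)$, merge their lists, construct recursively the corresponding part of $S_t$, and apply the outer codes to it. In (R2) we apply the inner codes to $\tilde S$ and compute the new form by bilinearity. At each call we check the conditions of the rule, the contents and the format. There are at most as many calls as in the codes, and each handles data of polynomial size. A string for which a check or one of the above bounds fails is rejected. For a valid code we obtain the path from the root to the leaf with its forms, and hence the degree \eqref{Eq: deg}.
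\end{proof}

\section{Series associated with nests}

We attach a \emph{value} $v(\cN)$ to each nest and a series $g_S$ to each system. For a single leaf put $v(c)=\psi_{d(c)}(X^c)$. For a system $S$, define $g_S$ by
\[
\In_j(g_S)=v(\cN_j)\quad(j\in J),\qquad \In_\rho(g_S)=0\quad\text{for all other rays}.
\]
By Lemma \ref{Lem: basic}(4), on a disconnected set of species $g_S$ is a product of series in mutually commuting sets of variables. So $\log g_S$ and every $\In_\rho(g_S[\theta])$ have terms only on connected rays. In particular $\log g_P\in\mathfrak p$ for a periodic system $P$. If $P$ is balanced, we put
\[
v(P)=\phi(\log g_P).
\]
The value of a nest is a series in commuting variables indexed by its leaves, and the value of a union is the sum of the values. By (T) and induction,
\begin{equation}\label{Eq: linear}
v(\cN)=\sum_c\frac{q^{\deg c}}{q^{d(c)}-q^{-d(c)}}\,X^c+(\text{terms of length}\ge2).
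\end{equation}

\begin{Lem}\label{Lem: chain}
Let $P$ be one orbit of single leaves $c^r=T^rc$ of type $d$, with $\omega(c^r,c^{r+1})=\pm d$ and $\omega(c^r,c^s)=0$ for $|r-s|>1$. Then $v(P)=-\psi_d(-q^{\pm d}X^c)$.
\end{Lem}

\begin{proof}
Take the sign $+$. By Lemma \ref{Lem: basic}(4), $g_P$ is the product of the $\Psi_d(X^{c^r})$ in increasing order of $r$. Adjoin an orbit of commuting leaves $z^r$ with $\omega(c^r,z^s)=d\delta_{rs}$. By \eqref{Eq: Ad}, $\Ad(g_P)X^{z^0}=\sum_{k\ge0}X^{u_k}$, where $u_k=z^0+c^0+c^{-1}+\dots+c^{1-k}$. For $k\ge1$ we have $\ind(u_k)=d(2k-1)-d(k-1)=dk$. Put $x=X^c$ and $f(x)=v(P)$. Lemma \ref{Lem: cover} gives
\[
X^z\exp\bigl(f(q^{2d}x)-f(x)\bigr)=\sum_{k\ge0}q^{dk}X^{z+kc}=X^z(1-q^{2d}x)^{-1}.
\]
This determines $f(x)=-\psi_d(-q^dx)$. Replacing $T$ by $T^{-1}$ changes the sign of $\ind$ and gives the other case.
\end{proof}

For a nest over $S$, we also write $\pi$ for the substitution $X^u\mapsto X^{\pi(u)}$, where contents are extended additively.

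\begin{Thm}\label{Thm: nests}
Modulo terms of length greater than $N$,
\[
\pi\,v\bigl(\cW_N(S,\rho,\theta)\bigr)\equiv\In_\rho(g_S[\theta]).
\]
\end{Thm}

\begin{proof}
We use the induction of Proposition \ref{Prop: defined}. If the theorem holds for $(S,\theta,N)$ and all rays, then Lemma \ref{Lem: basic}(1) and (T) give
\begin{equation}\label{Eq: local}
\pi\bigl(g_{\Loc_N(S,\theta)}\bigr)\equiv g_S[\theta]\quad\text{modulo terms of length greater than }N.
\end{equation}
In (R0) the assertion follows from the definition of $g_S$ and the remark on connected rays. If $\theta\in\Q_{<0}\rho^*$, the right side is $\Out_\rho(g_S)$. So (R3) follows from Proposition \ref{Prop: rank two} and Lemma \ref{Lem: chain}.

Consider (R1). As $\In_\rho(g_S)=0$, Lemma \ref{Lem: basic}(3) expresses the right side as
\[
\sum_t\bigl(\Out_\rho(g_S[\theta_t])-\In_\rho(g_S[\theta_t])\bigr).
\]
By (T), up to length $N$ each difference depends only on the terms of $\log g_S[\theta_t]$ of length less than $N$. By \eqref{Eq: local} for $N-1$, we may replace $g_S[\theta_t]$ by $\pi(g_{S_t})$. By Lemma \ref{Lem: basic}(1), the difference becomes $\sum_\sigma\pi\Out_\sigma(g_{S_t})$, with $\sigma$ as in (R1).

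Let $u$ be a charge of $S_t$ on such a ray. Then $\pi(u)$ involves every species of $J$, and $\theta_t$ vanishes on the content of every leaf of $u$. Since $\theta_t\neq0$, one of these contents has length at least $2$. Thus $|\pi(u)|\le N$ implies $|u|\le N-1$, and the induction hypothesis for $\cW_{N-1}(S_t,\sigma,-\sigma^*)$ proves the assertion.

Consider (R2). The quotient torus of $\tilde S$ is the torus of $S$. Let $P_1,P_2$ be the two periodic systems which form $\tilde S$. Applying Lemma \ref{Lem: basic}(4) to both $\tilde S$ and $S$, we get
\[
\Phi(g_{\tilde S})=\Phi(g_{P_1})\Phi(g_{P_2})=\exp v(\cN_{j_1})\,\exp v(\cN_{j_2})=g_S .
\]
Let $P=\Loc_N(\tilde S,\theta)$. The content map of $P$ commutes with $T$ and preserves the forms, so it preserves $\ind$ and commutes with $\phi$. By \eqref{Eq: local} for $\tilde S$,
\[
\pi\,v(P)=\phi\bigl(\log\pi(g_P)\bigr)\equiv\phi\bigl(\log g_{\tilde S}[\theta]\bigr)=\log g_S[\theta].
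\]
Since $S$ has two species and $\theta\neq0$, the last series lies on $\rho$ and equals $\In_\rho(g_S[\theta])$.
\end{proof}

\section{Graded dimension formulas}

\subsection{Graded dimension formulas}
Assume \eqref{Eq: star}, and let $\nu,\nu'\in I^\beta$. For $1\le k\le n$, give the integer $k$ the color $\iota(k)=\nu_k$ and $-k$ the color $\iota(-k)=\nu'_k$. On the vector space with basis $z,\ep_{\pm1},\dots,\ep_{\pm n}$, define a skew-symmetric form by
\[
\omega(\ep_r,\ep_s)=\begin{cases}\frac12\sgn(|s|-|r|)\,(\alpha_{\iota(r)}|\alpha_{\iota(s)})&\text{if }rs>0,\\0&\text{if }rs<0,\end{cases}
\qquad \omega(\ep_r,z)=\tfrac12\sgn(r)\,(\alpha_{\iota(r)}|\Lambda).
\]
A \emph{shuffle} is a total order on $\{\pm1,\dots,\pm n\}$ which agrees with the usual order on the positive numbers and on the negative numbers. Its \emph{roots} are the vectors $\ep_s-\ep_r$, where $s$ is the first element after $r$ of the same color. A root of color $i$ has type $\sd_i$.

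The pairing of roots of colors $i\ne j$ is a sum of an even number of terms $\pm\frac12(\alpha_i|\alpha_j)$. For equal colors it is a sum of terms $\pm\sd_i$. So the roots of a shuffle form a seed. For the usual order, a root of color $i$ pairs with $z$ to $0$ or $(\alpha_i|\Lambda)$. Let $S$ be the seed formed by these roots $\ep_s-\ep_r$, ordered by $r$, followed by $z$ with type $1$. Set
\[
\gamma=z+\sum_{k=1}^n(\ep_k-\ep_{-k}),\qquad
\theta(\ep_k)=k,\quad\theta(\ep_{-k})=2n+1-k,\quad\theta(z)=n^2 .
\]
The roots of color $i$ occur in $\gamma$ with multiplicities $1,2,\dots,\beta_i,\dots,2,1$. So $\gamma$ is a charge of length $M=1+\sum_i\beta_i^2$, and $\theta(\gamma)=0$.

\begin{defn}
Let $\cT^\Lambda(\nu,\nu')$ be the set of leaves of $\cW_M(S,\gamma/M,\theta)$, with the degree \eqref{Eq: deg}.
\end{defn}

In statements about complexity, the input consists of $\cmA$, the numbers $\langle h_i,\Lambda\rangle$ and the words $\nu,\nu'$, with all integers written in unary.

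\begin{Thm}\label{Thm: graded}
Assume \eqref{Eq: star}. For every dominant integral weight $\Lambda$ and all $\nu,\nu'\in I^\beta$,
\[
\dim_qe(\nu)R^\Lambda(\beta)e(\nu')=q^{\df(\Lambda,\beta)}\sum_{c\in\cT^\Lambda(\nu,\nu')}q^{\deg c}.
\]
Summing over $\nu,\nu'$ gives $\dim_qR^\Lambda(\beta)$. Moreover, the dimension of the component of degree $k$ of $e(\nu)R^\Lambda(\beta)e(\nu')$ is a $\sP$ function of $(\cmA,\Lambda,\nu,\nu',k)$.
\end{Thm}

\begin{proof}
Put $\rho=\gamma/M$, and let $C/(q-q^{-1})$ be the coefficient of $X^\gamma$ in $\In_\rho(g_S[\theta])$. Since $z$ occurs once in $\gamma$, every element of $\cT^\Lambda(\nu,\nu')$ has content $\gamma$, and it has type $1$ by \eqref{Eq: div}. Theorem \ref{Thm: nests} and \eqref{Eq: linear} give $C=\sum_cq^{\deg c}$. We now compute $C$ by mutations.

Suppose that $-l$ immediately precedes $k$ in a shuffle, where $k,l>0$, and exchange them. If their colors differ, the roots do not change. Suppose both have color $i$, and put $c_{kl}=\ep_k-\ep_{-l}$. Then $\omega(c_{kl},\ep_r)$ is $0$ for $r=k,-l$. For any other $r$ it is $\pm\frac12(\alpha_i|\alpha_{\iota(r)})$, with the sign $+$ exactly when $r$ comes after the pair. Hence the only roots with positive pairing are those of the form $\ep_s-\ep_k$ and $\ep_{-l}-\ep_r$, and for them the pairing is $\sd_i$. Mutation at $c_{kl}$ replaces them by $\ep_s-\ep_{-l}$ and $\ep_k-\ep_r$. It therefore produces the seed of the new shuffle.

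Starting from the usual order, move $1$ to the left of all negative numbers, then $2$, and so on. We mutate at the vectors $c_{kl}$ with $\nu_k=\nu'_l$, in lexicographic order. The function $\theta$ is negative on all of them and positive on the roots of the final shuffle. Let $g$ be the series of the seed $S$ without $z$. By Lemma \ref{Lem: mutation},
\[
g[\theta]=1,\qquad g_-=\prod_{\nu_k=\nu'_l}\Psi_{\sd_{\nu_k}}(X^{c_{kl}}),
\]
where $(k,l)$ increases from right to left.

Work modulo charges containing $z$ at least twice, and put $y=X^z/(q-q^{-1})$. Since $\Lambda$ is dominant, Lemma \ref{Lem: basic}(4) gives
\[
g_S=g\exp(y)=g_+\exp\bigl(\Ad(g_-)y\bigr)g_- .
\]
The terms of $\Ad(g_-)y$ commute in this quotient. So $C$ is the coefficient of $X^\gamma$ in $\Ad(g_-)X^z$.

A sum of vectors $c_{kl}$ equals $\gamma-z$ exactly when it is $\sum_kc_{k,w(k)}$ for a permutation $w$ as in Theorem \ref{Thm: HS}. Each dilogarithm then acts only through its linear term. With $i=\nu_k$, the $k$th one contributes $[N_k/\sd_i]_i$, where
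\[
N_k=\omega\Bigl(c_{k,w(k)},\ z+\sum_{j<k}c_{j,w(j)}\Bigr)
=\Bigl(\alpha_i\Bigm|\Lambda-\sum_{j<k,\ w(j)<w(k)}\alpha_{\nu_j}\Bigr).
\]
Thus $C$ is the sum in Theorem \ref{Thm: HS}, which proves the formula. The last assertion follows from Proposition \ref{Prop: codes}, as $M\le n^2+1$.
\end{proof}

For example, let $I=\{i\}$, $\sd_i=1$ and $p=\langle h_i,\Lambda\rangle\ge1$. If $n=1$, the seed is $(b,z)$ with $b=\ep_1-\ep_{-1}$ and $\omega(b,z)=p$. For $p\ge2$, rules (R2) and (R3) give one leaf for each charge $b+T^rz$ with $0\le r<p$. Its degree is $p-1-2r$, so the sum is $[p]_i$.

If $n=2$, there are two further roots $a,a'$, and $\gamma=z+2b+a+a'$. For $p\le3$, the flow reaches a point where $\theta_t$ vanishes on $a$, $a'$ and $z+2b$. The nest on the ray of $z+2b$ has $\binom p2$ leaves. Each of them pairs to $2$ with $a$ and with $a'$, and produces four leaves. These account for the whole dimension $2p(p-1)$. For $p=1$ the set is empty, whereas the sum in Theorem \ref{Thm: HS} is $1-1$.

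\begin{Rmk}\label{Rmk: limit}
Theorem \ref{Thm: nests} does not extend to arbitrary types. For a seed $(a,b)$ with types $2,3$ and $\omega(a,b)=6$, the coefficient of $X^{a+b}$ in $\Out_\rho(g)$ is $(q^2-1+q^{-2})/(q-q^{-1})$; compare \cite{LLRZ,Nak}. By \eqref{Eq: div} and \eqref{Eq: linear}, no nest over this seed gives this coefficient. We do not know whether the last assertion of Theorem \ref{Thm: graded} holds without \eqref{Eq: star}.
\end{Rmk}

\subsection{Forgetting the grading}
Now let $\cmA$ be any symmetrizable generalized Cartan matrix. We use a standard unfolding. Let $D$ be the least common multiple of the $\sd_i$, and put $n_i=D/\sd_i$ and $n_{ij}=\gcd(n_i,n_j)$. On $\tilde I=\{(i,r)\mid i\in I,\ r\in\Z/n_i\Z\}$ define
\[
\tilde a_{(i,r),(j,s)}=\begin{cases}a_{ij}n_{ij}/n_i&\text{if }r\equiv s \bmod n_{ij},\\0&\text{otherwise,}\end{cases}
\qquad\langle h_{(i,r)},\tilde\Lambda\rangle=\delta_{r,0}\langle h_i,\Lambda\rangle .
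\]
Since $n_ja_{ij}=n_ia_{ji}$, this is a symmetric generalized Cartan matrix. A \emph{lift} of $\nu$ is a word in $\tilde I$ which projects to $\nu$.

\begin{Thm}\label{Thm: ungraded}
For every symmetrizable type, every dominant integral weight $\Lambda$ and all $\nu,\nu'\in I^\beta$,
\[
\dim e(\nu)R^\Lambda(\beta)e(\nu')=\sum_{\tilde\nu,\tilde\nu'}\bigl|\cT^{\tilde\Lambda}(\tilde\nu,\tilde\nu')\bigr|,
\]
where $\tilde\nu,\tilde\nu'$ run over the lifts of $\nu,\nu'$ which are rearrangements of each other. This dimension is a $\sP$ function. In particular, deciding whether $e(\nu)\ne0$ in $R^\Lambda(\beta)$ is in $\mathsf{NP}$.
\end{Thm}

\begin{proof}
By Theorems \ref{Thm: graded} and \ref{Thm: HS}, the right side equals
\[
\sum_w\sum_{\tilde\nu}\prod_{k=1}^n\Bigl\langle h_{\tilde\nu_k},\ \tilde\Lambda-\sum_{j<k,\ w(j)<w(k)}\alpha_{\tilde\nu_j}\Bigr\rangle,
\]
since $w$ and $\tilde\nu$ determine $\tilde\nu'$. Only the last factor depends on $\tilde\nu_n$. As $\sum_r\tilde a_{(i,r),(j,s)}=a_{ij}$, its sum over $\tilde\nu_n$ is the corresponding factor for $\Lambda$ and $\nu$. Summing next over $\tilde\nu_{n-1},\dots,\tilde\nu_1$ gives the formula of Theorem \ref{Thm: HS} at $q=1$. Elements of $\tilde I$ have polynomial bit size, and each pair of lifts involves at most $n$ of them. So Proposition \ref{Prop: codes} gives the remaining assertions.
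\end{proof}

\begin{Prop}\label{Prop: hard}
Computing $\dim e(\nu)R^\Lambda(\beta)e(\nu')$ is $\sP$-hard under polynomial-time Turing reductions, even for symmetric Cartan matrices.
\end{Prop}

\begin{proof}
Computing the permanent of an $m\times m$ matrix $P$ with entries in $\{0,1\}$ is $\sP$-hard \cite{V}. Write $P_{kl}=\sum_{k'\le k,\,l'\le l}p_{k'l'}$, so that $|p_{kl}|\le2$. Let $I=\{0\}\cup\{1,\dots,m\}^2$. For integers $u,x\ge0$ and $y\ge2x$, put $a_{0,(k,l)}=a_{(k,l),0}=-(xp_{kl}+y)$, and let the other off-diagonal entries vanish. Put $\langle h_0,\Lambda\rangle=0$ and $\langle h_{(k,l)},\Lambda\rangle=u$. Let $\nu$ be the concatenation of the words $((k,1),\dots,(k,m),0)$ for $k=1,\dots,m$, and $\nu'$ that of the words $((1,l),\dots,(m,l),0)$ for $l=1,\dots,m$.

The terms of Theorem \ref{Thm: HS} are indexed by the permutations $w$ of the $m$ zeros. At $q=1$, each letter $(k,l)$ contributes $u$ plus a linear function of $x,y$. The $k$th zero contributes $xP_{k,w(k)}+ykw(k)$ plus a constant. The dimension is therefore a polynomial in $u,x,y$ of degree at most $m^2+m$, in which the coefficient of $u^{m^2}x^m$ is the permanent of $P$. Interpolation recovers it from polynomially many values at integers of polynomial size.
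\end{proof}

\end{document}
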